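\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\gEM}{\gamma_{\rm EM}}
\newcommand{\supp}{{\rm supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Low-lying Zeros for CM-fields]{Low-lying Zeros of CM-field
$L$-functions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller and Peckner proved, under the Generalized Riemann Hypothesis, that the
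class group $L$-functions of the CM-fields over a fixed normal totally real
field of class number one have symplectic 1-level density. We give a short
proof, with the same support and error term, whose only analytic inputs are
the explicit formula, the classical upper bound for the number of zeros, and
Mertens' estimate. No lower bound for the class number is needed: the
contribution of the pole is controlled by replacing the test function
$\phi(x)$ with $x^2\phi(x)$. The same lemmas give the first lower order term
for every field in the family.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The density conjecture of Katz and Sarnak \cite{KaSa} predicts that, in a
natural family of $L$-functions, the zeros close to $s=1/2$ are distributed
like the eigenvalues close to $1$ of large matrices from a classical compact
group. For an even test function $\phi$ with Fourier transform supported in
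$(-1,1)$, the predicted 1-level density is $\hphi(0)$ in the unitary case,
$\hphi(0)+\frac12\phi(0)$ in the orthogonal cases, and
$\hphi(0)-\frac12\phi(0)$ in the symplectic case.

Assuming the Generalized Riemann Hypothesis (GRH), Fouvry and Iwaniec
\cite{FI} showed that the ideal class characters of imaginary quadratic fields
form a symplectic family. Miller and Peckner \cite{MP} extended this to
CM-fields, and theirs is the only proof of the extension that we know. It
averages the explicit formula over the characters, which leaves a term from
the pole of the Dedekind zeta function and a sum over principal prime powers.
The polar term is bounded by means of the Brauer--Siegel theorem and a
comparison of regulators. The sum is divided according to the principality of
the prime, the exponent, the residue degrees and the ramification. Its main
piece is then evaluated through an auxiliary quotient of $L$-functions and
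conditional bounds for logarithmic derivatives on the line $\Re s=1$.

We keep their starting point, and their observation that a principal ideal of
small norm comes from the totally real subfield. The rest can be done with
much less. One exact identity, valid at all primes and for all exponents,
expresses the sum over principal prime powers through two unrestricted prime
sums. The explicit formula itself evaluates these. The resulting asymptotic
formula, applied to $x^2\phi(x)$, then forces the polar term to be small.

\subsection{1-level density}

Fix a totally real field $K_0$ of degree $n$, discriminant $\Delta_0$ and
class number one. Let $K$ range over the CM-fields with maximal real subfield
$K_0$, that is, over the totally imaginary quadratic extensions of $K_0$.
Write $h$ for the class number of $K$ and $\Delta$ for the absolute value of
its discriminant, and put
\[
\ell\ =\ \log\Delta\ >\ 1.
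\]
We assume GRH throughout. The non-trivial zeros of $L(s,\chi)$, listed with
multiplicity, are thus $\frac12+i\gamma_\chi$ with $\gamma_\chi$ real.

Call $\phi$ \emph{admissible} if it is an even Schwartz function and the
support of $\hphi(u)=\int_\R\phi(x)e^{-2\pi ixu}dx$ lies in $(-1,1)$. Fourier
inversion extends such a $\phi$ to an entire function. The 1-level density is
\[
D_K(\phi)\ =\ \frac1h\sum_{\chi}\sum_{\gamma_\chi}
\phi\left(\frac{\gamma_\chi\ell}{2\pi}\right),
\]
where $\chi$ runs over the $h$ characters of the class group of $K$. Unless we
say otherwise, implied constants depend at most on $K_0$ and $\phi$.

We quote three classical facts. Let $E$ be $K_0$ or $K$, with degree $d$,
absolute discriminant $\Delta_E$ and $r_1$ real places, and let $\chi$ be a
character of its class group. For a non-zero integral ideal $\fa$, of absolute
norm $N\fa$, put $\Lambda_E(\fa)=\log N\fp$ if $\fa$ is a positive power of a
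prime $\fp$, and $\Lambda_E(\fa)=0$ otherwise.

\smallskip
\emph{The explicit formula} (Weil, in Poitou's form; see
\cite[Ch.~XVII]{La} and \cite{P,BDF}). If $g$ is even, smooth and compactly
supported, then
\begin{align}\label{eq:explicit}
\sum_{\gamma_\chi}\int_\R g(t)e^{i\gamma_\chi t}dt\ =\ {}&
4\delta_\chi\int_0^\infty g(t)\cosh(t/2)\,dt+g(0)\log\Delta_E+A_E(g)\\
&-2\sum_{\fa}\frac{\Lambda_E(\fa)\,\Re\chi(\fa)}{\sqrt{N\fa}}\,g(\log N\fa),
\nonumber
\end{align}
where $\delta_\chi$ is $1$ for the trivial character and $0$ for the others,
and
\begin{align*}
A_E(g)\ =\ {}&-g(0)\left(d\gEM+d\log8\pi+\frac{r_1\pi}2\right)\\
&+\int_0^\infty\bigl(g(0)-g(t)\bigr)
\left(\frac{d}{2\sinh(t/2)}+\frac{r_1}{2\cosh(t/2)}\right)dt,
\end{align*}
with $\gEM$ the Euler--Mascheroni constant.

\smallskip
\emph{The number of zeros} \cite[Lemma 5.4]{LO}. For real $t$, there are
$O(\log\Delta_E+d\log(|t|+2))$ zeros with $|\gamma_\chi-t|\le1$, the constant
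being absolute. Summing over integers $t$ gives
\begin{equation}\label{eq:zeros}
\sum_{\gamma_\chi}\frac1{1+\gamma_\chi^2}\ \ll\ \ell .
\end{equation}

\emph{Mertens' estimate.} We have $\sum_{m\le x}\Lambda(m)/m=\log x+O(1)$.
Since $\sum_{N\fa=m}\Lambda_E(\fa)\le d\Lambda(m)$, it follows that
\begin{equation}\label{eq:mertens}
\sum_{y\le\log N\fa\le z}\frac{\Lambda_E(\fa)}{N\fa}\ \ll\ z-y+1
\qquad(0\le y\le z).
\end{equation}

Define the polar term and the prime sum by
\[
P(\phi)\ =\ \frac2h\,\phi\left(\frac{i\ell}{4\pi}\right),\qquad
S(\phi)\ =\ \sum_{\substack{\fa\subset\OK\\ \fa\ {\rm principal}}}
\frac{\Lambda_K(\fa)}{\sqrt{N\fa}}\,\hphi\left(\frac{\log N\fa}{\ell}\right).
\]

\begin{prop}[Averaged explicit formula]
For admissible $\phi$,
\begin{equation}\label{eq:density}
D_K(\phi)\ =\ \hphi(0)+P(\phi)-\frac{2S(\phi)}{\ell}
-\frac{2n(\gEM+\log8\pi)}{\ell}\,\hphi(0)+O(\ell^{-3}).
\end{equation}
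\end{prop}

\begin{proof}
Take $E=K$ and $g(t)=\hphi(t/\ell)/\ell$ in \eqref{eq:explicit}. Then
$\int_\R g(t)e^{izt}dt=\phi(z\ell/2\pi)$ for all complex $z$, and the case
$z=i/2$ shows that the first term on the right is
$2\delta_\chi\phi(i\ell/4\pi)$. As $\hphi$ is even,
$g(0)-g(t)\ll t^2/\ell^3$, so the integral in $A_K(g)$ is $O(\ell^{-3})$. Now
average over $\chi$. By orthogonality only the principal ideals remain.
\end{proof}

\subsection{Main results}

The following is the main theorem of Miller and Peckner
\cite[Theorem 1.2]{MP}, without their assumption that $K_0/\Q$ is normal.

\begin{thm}\label{thm:main}
Assume GRH for Hecke $L$-functions. Let $K_0$ be a totally real field of class
number one, and let $\phi$ be an even Schwartz function with
$\supp(\hphi)\subset(-1,1)$. As $K$ ranges over the CM-fields with maximal
real subfield $K_0$,
\[
D_K(\phi)\ =\ \hphi(0)-\frac12\phi(0)
+O\left(\frac{\log\log\Delta}{\log\Delta}\right).
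\]
In particular the limiting density is the symplectic one, and is neither
unitary nor orthogonal.
\end{thm}

They also found the next term when $K_0$ is normal of narrow class number one
and $h$ is odd \cite[Theorem 1.3]{MP}. Our lemmas give it without these
restrictions. Let
\[
c_E\ =\ \lim_{s\to1}\left(\frac{\zeta_E'}{\zeta_E}(s)+\frac1{s-1}\right)
\]
be the Euler--Kronecker constant of $E$, written $\gamma_E/\rho_E$ in
\cite{MP}, and set
\[
\tau(K)\ =\ 4c_{K_0}-2c_K-4\sum_{\fq\ {\rm inert}}\frac{\log N\fq}{N\fq^2-1},
\]
where $\fq$ runs over the primes of $K_0$ that are inert in $K$.

\begin{thm}[First lower order term]\label{thm:lower}
Under the hypotheses of Theorem \ref{thm:main},
\[
D_K(\phi)\ =\ \hphi(0)-\frac12\phi(0)
+\frac{\tau(K)-2n(\gEM+\log8\pi)}{\ell}\,\hphi(0)
+O\left(\frac{(\log\ell)^3}{\ell^3}\right).
\]
\end{thm}

\begin{rek}\label{rek:compare}
The formula in \cite[Theorem 1.3]{MP} has error $O(\ell^{-2})$ and retains the
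polar term and the archimedean integral, both of which fall within our error
term. (That integral is printed there with $\hphi(x)$, where the rescaling
gives $\hphi(x/\ell)$.) The same theorem also asserts that $\tau(K)$ is
bounded in terms of $K_0$. We omit this assertion because it already fails for
$K_0=\Q$; see Appendix \ref{sec:appendix}. Theorem \ref{thm:main} is not
affected.
\end{rek}

Section \ref{sec:proof} proves Theorem \ref{thm:main}. We bound the norms of
non-real integers, reduce $S(\phi)$ to unrestricted prime sums, evaluate those
sums, and finally remove the polar term. Section \ref{sec:lower} deduces
Theorem \ref{thm:lower}. Neither it nor the appendix is needed for the main
theorem.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{A lemma on CM-fields}

The first lemma is a form of \cite[Lemma 2.4]{MP} that needs no integral
basis. The inequality is familiar from the study of class groups of CM-fields;
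compare \cite{LoOk}.

\begin{lem}\label{lem:norm}
If $\alpha\in\OK$ and $\alpha\notin K_0$, then
$|N_{K/\Q}(\alpha)|\ge\Delta/(4^n\Delta_0^2)$.
\end{lem}

\begin{proof}
Let $\bar\alpha$ be the conjugate of $\alpha$ over $K_0$. The relative
discriminant of $K/K_0$ has norm $\Delta/\Delta_0^2$. It divides the
discriminant of the basis $1,\alpha$, which is
$(\alpha-\bar\alpha)^2=-N_{K/K_0}(\alpha-\bar\alpha)\ne0$. Each of the $2n$
embeddings of $K$ sends $\alpha$ and $\bar\alpha$ to complex conjugates, so
the triangle inequality gives
\[
\Delta/\Delta_0^2\ \le\ |N_{K/\Q}(\alpha-\bar\alpha)|
\ \le\ 2^{2n}|N_{K/\Q}(\alpha)|.\qedhere
\]
\end{proof}

\subsection{Reduction of $S$}

Put $w(x)=x^{-1}\hphi(2\ell^{-1}\log x)$, and define
\[
T_E\ =\ \sum_{\fa\subset\mathcal{O}_E}\Lambda_E(\fa)\,w(N\fa),\qquad
I\ =\ 2\sum_{\fq\ {\rm inert}}\log N\fq\sum_{m\ge1}w(N\fq^{2m}).
\]
Since $w(x)\ll1/x$, we have $I\ll|\zeta_{K_0}'(2)/\zeta_{K_0}(2)|\ll1$.

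\begin{lem}\label{lem:identity}
If $\phi$ is admissible and $\Delta$ is sufficiently large, then
\[
S(\phi)\ =\ 2T_{K_0}-T_K+I.
\]
\end{lem}

\begin{proof}
Choose $\sigma<1$ with $\supp(\hphi)\subset[-\sigma,\sigma]$, and suppose that
$\Delta^{1-\sigma}>4^n\Delta_0^2$. An ideal contributing to $S(\phi)$ has norm
at most $\Delta^\sigma$, so by Lemma \ref{lem:norm} it equals $\fb\OK$ for an
ideal $\fb$ of $\mathcal{O}_{K_0}$, necessarily unique. Conversely, every
$\fb\OK$ is principal because $K_0$ has class number one. As
$N(\fb\OK)=N\fb^2$, we obtain
\[
S(\phi)\ =\ \sum_{\fb\subset\mathcal{O}_{K_0}}\Lambda_K(\fb\OK)\,w(N\fb).
\]
Let $\fq$ be a prime of $K_0$, and let $t_\fq$ be the contribution of its
powers to $T_{K_0}$. The prime powers of $K$ above $\fq$ contribute as
follows.
\[
\begin{array}{l|ccc}
 & \fq\ \text{split} & \fq\ \text{ramified} & \fq\ \text{inert}\\ \hline
\text{to }S(\phi) & 0 & t_\fq & 2t_\fq\\
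\text{to }T_K & 2t_\fq & t_\fq & 2\log N\fq\sum_{m\ge1}w(N\fq^{2m})
\end{array}
\]
Adding the rows and summing over $\fq$ gives $S(\phi)+T_K=2T_{K_0}+I$.
\end{proof}

\subsection{Evaluation of $T_E$}

For $E\in\{K_0,K\}$ and a function $f$ on $[0,\infty)$, write
\[
R_E(f)\ =\ \sum_{\fa\subset\mathcal{O}_E}
\frac{\Lambda_E(\fa)}{N\fa}f(\log N\fa)-\int_0^\infty f(t)\,dt.
\]
The next lemma is a smooth version of Littlewood's principle \cite{Li} that,
under GRH, only the primes up to about $\ell^2$ matter at $s=1$. Belabas and
Friedman \cite{BF} use the explicit formula in a similar way to approximate
the residue of $\zeta_E$.

\begin{lem}\label{lem:primes}
Let $f$ be smooth on $[0,\infty)$ and zero for large $t$, with
$|f|,|f'|,|f''|\le B$. Then for every $Y\ge2$,
\[
R_E(f)\ \ll\ Y\max_{[0,Y]}|f|+B\ell e^{-Y/2},
\]
with an implied constant depending only on $K_0$.
\end{lem}

\begin{proof}
Fix a smooth $v:\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on
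$[0,\infty)$. Put $f_1(t)=f(t)v(t-Y)$. The difference $f-f_1$ is supported in
$[0,Y]$, so $R_E(f-f_1)\ll Y\max_{[0,Y]}|f|$ by \eqref{eq:mertens}.

The function $g(t)=e^{-|t|/2}f_1(|t|)$ is even, smooth and compactly
supported. It vanishes for $|t|\le Y-1$, and
$\int_\R(|g|+|g''|)\ll Be^{-Y/2}$. For this $g$ and the trivial character,
\eqref{eq:explicit} reads
\[
2R_E(f_1)\ =\ 2\int_0^\infty g(t)e^{-t/2}dt+A_E(g)
-\sum_{\gamma}\int_\R g(t)e^{i\gamma t}dt.
\]
Since $g$ vanishes on $[-1,1]$, the first two terms are
$\ll\int_\R|g|\ll Be^{-Y/2}$. Two integrations by parts give
\[
\int_\R g(t)e^{i\gamma t}dt\ =\ \frac1{1+\gamma^2}
\int_\R\bigl(g(t)-g''(t)\bigr)e^{i\gamma t}dt
\ \ll\ \frac{Be^{-Y/2}}{1+\gamma^2},
\]
so the sum over zeros is $O(B\ell e^{-Y/2})$ by \eqref{eq:zeros}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
We may assume that $\Delta$ is large, as this excludes only finitely many
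fields. Apply Lemma \ref{lem:primes} with $f(t)=\hphi(2t/\ell)$ and
$Y=2\log\ell$. Here $B\ll1$ and $\int_0^\infty f=\ell\phi(0)/4$, so
\[
T_E\ =\ \frac{\ell}4\phi(0)+O(\log\ell)\qquad(E=K_0,\,K).
\]
By Lemma \ref{lem:identity} the same estimate holds for $S(\phi)$, and
\eqref{eq:density} becomes
\begin{equation}\label{eq:almost}
D_K(\phi)\ =\ \hphi(0)-\frac12\phi(0)+P(\phi)
+O\left(\frac{\log\ell}{\ell}\right).
\end{equation}

It remains to bound $P(\phi)$. For real $\gamma$ we have
$\phi(\gamma\ell/2\pi)\ll1/(1+\gamma^2)$, so \eqref{eq:zeros} gives the
trivial bound $D_K(\phi)\ll\ell$. Comparing with \eqref{eq:almost},
\begin{equation}\label{eq:crude}
P(\phi)\ \ll\ \ell\qquad\text{for every admissible }\phi.
\end{equation}
But $x^2\phi(x)$ is also admissible, since its Fourier transform is
$-\hphi''/4\pi^2$. By the definition of $P$, and \eqref{eq:crude} for this
function,
\[
P(\phi)\ =\ -\left(\frac{4\pi}{\ell}\right)^2P(x^2\phi)\ \ll\ \frac1\ell .
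\]
Inserting this in \eqref{eq:almost} proves the theorem.
\end{proof}

\begin{rek}
The lower bound for $h$ that is an input in \cite{MP} is a by-product here.
For small $\epsilon>0$, choose an admissible $\phi$ with $\hphi\ge0$
everywhere and $\hphi\ge1$ on $[1-2\epsilon,1-\epsilon]$. Then
$2\epsilon\Delta^{1/2-\epsilon}/h\le P(\phi)\ll_\epsilon1$, so
$h\gg_\epsilon\Delta^{1/2-\epsilon}$. The averaged explicit formula, viewed as
that of the Hilbert class field, is a known source of upper bounds for class
numbers (see for instance \cite{JM}). We have not seen the passage from $\phi$
to $x^2\phi$ used to remove its polar term.
\end{rek}

\section{Lower Order Terms}\label{sec:lower}

As Lemma \ref{lem:identity} is exact, we need only evaluate its terms more
precisely. Note first that Lemma \ref{lem:primes} remains true if $f$ decays
exponentially instead of vanishing for large $t$: apply it to $f(t)v(M-t)$ and
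let $M\to\infty$. Note also that
\begin{equation}\label{eq:EK}
R_E(e^{-\epsilon t})\ =\ -\frac{\zeta_E'}{\zeta_E}(1+\epsilon)-\frac1\epsilon
\ \longrightarrow\ -c_E\qquad(\epsilon\to0^+).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\Delta$ be large and $0<\epsilon<1$. Apply Lemma \ref{lem:primes} with
\[
f(t)\ =\ \hphi(2t/\ell)-\hphi(0)e^{-\epsilon t},\qquad Y\ =\ 6\log\ell.
\]
We have $B\ll1$ uniformly in $\epsilon$. Since $\hphi(u)=\hphi(0)+O(u^2)$, we
also have $f\ll Y^2/\ell^2+\epsilon Y$ on $[0,Y]$. Letting $\epsilon\to0$ and
using \eqref{eq:EK}, we get
\[
T_E\ =\ \frac\ell4\phi(0)-c_E\,\hphi(0)
+O\left(\frac{(\log\ell)^3}{\ell^2}\right).
\]
The same expansion of $\hphi$, and the convergence of
$\sum_\fb\Lambda_{K_0}(\fb)(\log N\fb)^2/N\fb^2$, give
\[
I\ =\ 2\hphi(0)\sum_{\fq\ {\rm inert}}\frac{\log N\fq}{N\fq^2-1}+O(\ell^{-2}).
\]
Hence, by Lemma \ref{lem:identity},
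\[
S(\phi)\ =\ \frac\ell4\phi(0)-\frac12\tau(K)\,\hphi(0)
+O\left(\frac{(\log\ell)^3}{\ell^2}\right).
\]
Finally, $P(\phi)=(4\pi/\ell)^4P(x^4\phi)\ll\ell^{-3}$ by \eqref{eq:crude}.
Substituting these two estimates into \eqref{eq:density} completes the proof.
\end{proof}

\appendix
\section{$\Delta$-dependence in Theorem \ref{thm:lower}}\label{sec:appendix}

We justify the claim about $\tau(K)$ in Remark \ref{rek:compare}. The field
$\Q$ has narrow class number one, and by genus theory $\Q(\sqrt{-p})$ has odd
class number for every prime $p\equiv3\pmod4$. These fields therefore satisfy
the hypotheses of \cite[Theorem 1.3]{MP}. Euler--Kronecker constants of
quadratic fields are known to be unbounded, and Mourtada and Murty \cite{MM}
give quantitative results. We include a proof of the case we need.

\begin{prop}
Assume GRH and let $K_0=\Q$. Then $\tau(\Q(\sqrt{-p}))$ is unbounded as $p$
ranges over the primes congruent to $3$ modulo $4$.
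\end{prop}

\begin{proof}
Let $X$ be large, $p\le X$, $K=\Q(\sqrt{-p})$ and $Y=2\log\log X$. The
function $e^{-\epsilon t}v(t-Y-1)$ vanishes on $[0,Y]$. By Lemma
\ref{lem:primes}, as extended in Section \ref{sec:lower}, the value of $R_K$
on it is $O(1)$, uniformly for $0<\epsilon<1$. Subtract this from
\eqref{eq:EK}, let $\epsilon\to0$, and use \eqref{eq:mertens} on $[Y,Y+1]$.
This gives
\[
-c_K\ =\ \sum_{\log N\fa\le Y}\frac{\Lambda_K(\fa)}{N\fa}-Y+O(1).
\]
There are $1+\bigl(\frac{-p}q\bigr)$ ideals of prime norm $q$, and the ideals
of composite norm contribute $O(1)$. Since $\tau(K)=-2c_K+O(1)$, Mertens'
estimate yields
\[
\tau(K)\ =\ 2\sum_{q\le(\log X)^2}\left(\frac{-p}q\right)\frac{\log q}q+O(1),
\]
with an absolute implied constant.

Fix $y\ge2$, put $Q=4\prod_{q\le y}q$, and average over the primes $p\le X$
with $p\equiv-1\pmod Q$. For $q\le y$ the Kronecker symbol is always $1$. For
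$y<q\le(\log X)^2$ its average is $O_y(1/\log X)$, by the Siegel--Walfisz
theorem for the modulus $qQ$ \cite[Ch.~22]{Da}. Once $X$ is large in terms of
$y$, the average of $\tau(K)$ is therefore $2\log y+O(1)$, again with an
absolute constant. As $y$ is arbitrary, $\tau(K)$ is unbounded.
\end{proof}

\begin{thebibliography}{LoOk}

\bibitem[BDF]{BDF} K. Belabas, F. Diaz y Diaz and E. Friedman, \emph{Small
generators of the ideal class group}, Math. Comp. \textbf{77} (2008),
1185--1197.

\bibitem[BF]{BF} K. Belabas and E. Friedman, \emph{Computing the residue of
the Dedekind zeta function}, Math. Comp. \textbf{84} (2015), 357--369.

\bibitem[Da]{Da} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed.,
Graduate Texts in Mathematics 74, Springer, 2000.

\bibitem[FI]{FI} E. Fouvry and H. Iwaniec, \emph{Low-lying zeros of dihedral
$L$-functions}, Duke Math. J. \textbf{116} (2003), 189--217.

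\bibitem[KaSa]{KaSa} N. Katz and P. Sarnak, \emph{Zeroes of zeta functions and
symmetry}, Bull. Amer. Math. Soc. \textbf{36} (1999), 1--26.

\bibitem[LO]{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of
the Chebotarev density theorem}, in: Algebraic Number Fields (Durham, 1975),
Academic Press, 1977, 409--464.

\bibitem[La]{La} S. Lang, \emph{Algebraic Number Theory}, 2nd ed., Graduate
Texts in Mathematics 110, Springer, 1994.

\bibitem[Li]{Li} J. E. Littlewood, \emph{On the class-number of the corpus
$P(\sqrt{-k})$}, Proc. London Math. Soc. (2) \textbf{27} (1928), 358--372.

\bibitem[LoOk]{LoOk} S. Louboutin and R. Okazaki, \emph{Exponents of the ideal
class groups of CM number fields}, Math. Z. \textbf{243} (2003), 155--159.

\bibitem[Mi]{JM} J. C. Miller, \emph{Class numbers of totally real fields and
applications to the Weber class number problem}, Acta Arith. \textbf{164}
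(2014); arXiv:1405.1094.

\bibitem[MP]{MP} S. J. Miller and R. Peckner, \emph{Low-lying zeros of number
field $L$-functions}, J. Number Theory \textbf{132} (2012), 2866--2891.
Statements and numbering are quoted from arXiv:1003.5336.

\bibitem[MM]{MM} M. Mourtada and V. Kumar Murty, \emph{Omega theorems for
$\frac{L'}{L}(1,\chi_D)$}, Int. J. Number Theory \textbf{9} (2013), 561--581.

\bibitem[P]{P} G. Poitou, \emph{Sur les petits discriminants}, S\'eminaire
Delange--Pisot--Poitou, 18e ann\'ee (1976/77), Exp. No. 6.

\end{thebibliography}

\end{document}
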